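# Light and heavy KK towers on the quintic Calabi–Yau manifold: sharp asymptotics in every representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large complex structure behavior of every scalar Kaluza–Klein mass on the one-parameter family of quintics, up to constant factors, in each of the 40 irreducible representations of the symmetry group. Seven representations carry light towers, with $m\asymp e^{-d/\sqrt3}$ at geodesic distance $d$. In the other 33, $m\asymp d^{-\ell/3}e^{d/\sqrt3}$, where $\ell\in\{0,1,2\}$ is read off from the representation. The power corrections come from the two kinds of vertex of the SYZ discriminant. This proves that levels cross, as Ashmore and Ruehle observed numerically, and identifies which ones do. The results concern the exact Ricci-flat metric and hold for the analogous family in every dimension $n\ge2$.

## I. Introduction

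The swampland distance conjecture [1] asserts that some tower of states becomes light like $e^{-\alpha d}$ at large geodesic distance $d$ in moduli space. For Kaluza–Klein (KK) towers, this is a statement about the Laplacian of a metric that is not known in closed form. Ashmore and Ruehle [2] tested it numerically on the case $n=3$ of the family
$$X:\quad z_0^N+\dots+z_{N-1}^N=N\psi\,z_0\cdots z_{N-1},\qquad N=n+2,\quad\psi>1.\tag{1}$$
From the range $2\le\psi\le1000$ they fitted $\alpha\approx0.45$. They also saw that some levels rise while others fall, and that the falling ones tend to lie in small irreducible representations (irreps) of the symmetry group. They left open which levels rise, and why. Ahmed and Ruehle [3] solved the analogous problem on the torus. For the quintic they proposed a competition between the base and the fiber of the Strominger–Yau–Zaslow (SYZ) fibration.

The bottom of the spectrum is already understood. The diameter estimate of Li and Tosatti [4], with the eigenvalue bounds of Cheng and Li–Yau [5], shows that each fixed nonzero eigenvalue is of order $1/\log\psi$ at unit volume. The rising levels are harder, because they depend on the metric at the scale of the fibers, including the singular ones. The convergence theorems of Y. Li [6,7] control the potential and the generic region. Near singular fibers, logarithms appear in the K3 metrics of Gross and Wilson [8]. For threefolds, Li [9] built local models of the vertices and proposed a renormalization flow for their parameters. That flow suggests the exponents found below, but it was not derived for a compact manifold. We know of no earlier bounds on the rising levels.

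To state the result, put
$$L=\log\psi,\qquad\tau=\log L.$$
Let $\Gamma\cong\mathbb Z_N^n$ be the group of phase symmetries of (1), and let $K=\Gamma\rtimes\mathbb Z_2$ include complex conjugation. Together with permutations they generate $G=K\rtimes S_N$. A character of $\Gamma$ is a vector $\chi\in\mathbb Z_N^N$ with sum zero, taken modulo $(1,\dots,1)$.

Let $\rho$ be an irrep of $G$ on which $K$ acts nontrivially. If $\rho$ contains a character $\chi\neq0$, let $\ell+1$ be the largest number of equal entries of $\chi$. If $\Gamma$ acts trivially, so that conjugation acts by $-1$, put $\ell=n-1$.

**Theorem.** *Let $n\ge2$, and give $X$ the unit-volume Ricci-flat metric in the ray of $c_1(\mathcal O(1))$. Let $\lambda_j^\rho$ be the $j$-th nonzero scalar Laplace eigenvalue in the irrep $\rho$, counting each copy of $\rho$ once. For fixed $j$, as $\psi\to\infty$,*
$$\lambda_j^\rho\asymp\begin{cases}1/L&\text{if $K$ acts trivially on $\rho$,}\\[2pt] L/(\log L)^{2\ell/n}&\text{otherwise.}\end{cases}$$

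Here $\asymp$ means that the ratio stays between positive constants. The second line is the new content. The proof has four steps:

1. Compare the Calabi–Yau potential with a real Monge–Ampère potential.
2. Determine the shape of geodesic balls in logarithmic coordinates.
3. Show that this shape changes at a definite rate with the logarithm of the radius.
4. Convert the resulting fiber sizes into eigenvalue bounds.

Step 1 occupies Section II, steps 2 and 3 Section III, and step 4 Section IV. We conclude in Section V. Appendix A proves a monotonicity estimate needed in step 3, and Appendix B classifies the irreps for the quintic.

## II. CY metric at large complex structure

### A. Conventions

We rescale the Kähler form so that $[\omega]=(2\pi/L)\,c_1(\mathcal O(1))$. Unit-volume eigenvalues are then a constant times $1/L$ times those of $\omega$. Li and Tosatti [4] prove that, with this scaling, the diameter is $\asymp1$ for any polarized Calabi–Yau degeneration whose essential skeleton has positive dimension. This includes (1).

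We normalize the measure $\mathrm{vol}$ to total mass one, write $\langle\cdot\rangle_B$ for the average over $B$, and put $P_t=e^{t\Delta}$. The positive constants $c,C$ depend only on $n$.

Ricci-flatness gives the following with dimensional constants [5,10]:

- volume doubling, and hence $\mathrm{vol}\,B(q,r)\gtrsim r^{2n}$ for $r\le1$;
- the Poincaré, mean-value, Harnack and gradient inequalities;
- Gaussian bounds for the heat kernel and its gradient;
- cutoff functions $\eta$ on balls of radius $r$ with $|\nabla\eta|^2+|\Delta\eta|\lesssim r^{-2}$.

It also gives [11]
$$P_tu^2-(P_tu)^2\le2tP_t|\nabla u|^2,\qquad2t|\nabla P_tu|^2\le P_tu^2.\tag{2}$$

Put $x_i=L^{-1}\log|z_i|$, and regard $x$ modulo $\mathbf 1=(1,\dots,1)$. We write $\mathbf 1_i$ for the standard basis vectors. Write $\omega=2i\partial\bar\partial\varphi$, where $\varphi$ scales like $x_i$ under $z\to\lambda z$. Then $\Delta\varphi=n$, and $\mu_i=\Delta x_i$ is a positive measure of mass $n$ on $\{z_i=0\}$.

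### B. Skeleton and volume form

Equation (1) implies
$$\kappa:=N\max x-\sum_ix_i-1\ge0.$$
The *skeleton* $A=\{\kappa=0\}$ is the boundary of a simplex. On each *facet* a given coordinate is largest, and on each *star* a given coordinate is smallest. Define a continuous map $\pi:X\to A$ by $\pi_i=\max(x_i,s)$, with $s$ chosen so that $\pi\in A$. Then $0\le\pi_i-x_i\le\kappa$.

Fix an index $a$, and put $x'=(x_i)_{i\ne a}$ and $\hat x_a=N\max x'-\sum x'-1$. If $\hat x_a<\max x'$, Rouché's theorem gives exactly one solution $z_a$ of (1) with $x_a\le\hat x_a$. This defines *chart $a$*, with coordinates $y_i=L^{-1}\log(z_i/z_0)$, $i\neq0,a$ (taking $a\ne0$). The holomorphic volume form is a constant multiple of
$$\Big(1-\frac{z_a^N}{\psi\prod z_i}\Big)^{-1}\bigwedge dy_i.\tag{3}$$
The prefactor is $1+O(e^{-cL})$ where $\hat x_a\le\max x'-c$, and also wherever $z_a$ is a smallest coordinate.

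The set where $\pi_a$ is the unique smallest coordinate of $\pi$ is the part of chart $a$ over the open star. We call the union of these $N$ sets the *generic region*.

**Lemma 1.** *We have $\mathrm{vol}\{\kappa\ge s\}\lesssim e^{-Ls/2}$. Hence $\langle\kappa\rangle_B\lesssim\tau/L$ on every ball of radius at least $1/L$. The complement of the generic region has volume $\lesssim\tau/L$.*

*Proof.* Work where $z_a$ is smallest, and use (3). If $s\le\kappa\le s+1$, then $x'$ lies in a set of diameter $O(1+s)$, and (1) gives
$$\Big|\sum_{i\ne a}z_i^N\Big|\le2Ne^{-Ls}\max|z_i|^N.$$
On each torus $x'=\text{const}$, this confines the phase of the largest coordinate to a set of measure $O(e^{-Ls})$. Summing over $s$ gives the first bound. The second follows from $\mathrm{vol}\,B\gtrsim L^{-2n}$. For the third, at a non-generic point $x'$ is within $O(\kappa)$ of the boundary of the star. ∎

### C. The potential and distances

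We use the real Monge–Ampère solution of [12], with the regularity deduced from Caffarelli's estimates in [13, Theorems B and 2.2]. Let $\Sigma=\{m\in\mathbb R^N_{\ge0}:\sum m_i=1\}$. There is a continuous $S_N$-invariant function $U^*$ on $\partial\Sigma$ such that
$$U(x)=\max_{m\in\partial\Sigma}\big(m\cdot x-U^*(m)\big)$$
has the following properties.

- **(U1)** For $x\in A$ the maximizer $T(x)$ is unique. The map $T:A\to\partial\Sigma$ is a Hölder homeomorphism that commutes with $S_N$ and preserves normalized Lebesgue measure.
- **(U2)** The function $v_x(\tilde x)=U(\tilde x)-U(x)-T(x)\cdot(\tilde x-x)$ is $\gtrsim|\tilde x-x|^C$ when $x,\tilde x$ lie in a common facet. Inside each facet and each star, $U$ is smooth with constant positive Hessian determinant.

By symmetry and injectivity, $T(x)$ is ordered in the same way as $x$. In particular, $T_i(x)=0$ exactly when $x_i$ is minimal. It follows that $U(x)=U(\pi)$ on $X$, with maximizer $T(\pi)$.

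Potential estimates of the following kind, and the use of torus averages, go back to Li [6]. We need a polynomial rate on all of $X$, so we give a proof.

**Proposition 2.** *After adding a constant to $\varphi$, we have $|\varphi-U(x)|\lesssim L^{-c}$ on $X$.*

*Proof.* Let $F=U(x)-\varphi$ have mean zero. Since $U(x)$ is plurisubharmonic, $\Delta F\ge-n$.

On the generic region, $(2i\partial\bar\partial U)^n$ and $\omega^n$ are constant multiples of the flat volume form, up to a factor $1+O(e^{-cL})$. By (U1), the first has integral $N(2\pi/L)^n=\int_X\omega^n$ over this region. The arithmetic–geometric mean inequality therefore gives $\Delta F\ge-Ce^{-cL}$ there.

By Lemma 1, $|\Delta F|$ has mass $\lesssim\tau/L$, and hence $\|F\|_{L^1}\lesssim\tau/L$. Then $F\le P_tF+nt\lesssim t^{-n}\tau/L+t$, which gives $F\lesssim L^{-c}$.

For the opposite bound, fix $q$ with $\pi(q)=\max(x,s)$, and take a small $h>0$. Freeze the coordinates with $x_i>s+h$, and let the others range over the polydisc $x_i\le s+h$. On this slice of $X$, $\varphi$ attains its maximum at a point $q'$ where all moving coordinates except one, $z_a$, lie on the boundary. Indeed, if two were interior, $\varphi$ would be constant on an analytic curve reaching the boundary.

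At $q'$ we have $\hat x_a\le s$, while the other coordinates are at least $s+h$. So $x'(q')$ lies in the star, at distance $\gtrsim h$ from its boundary, and $|\pi(q')-\pi(q)|\lesssim h$. The sub-mean-value inequality on a $y$-polydisc of radius $ch$ gives
$$\varphi(q)\le\varphi(q')\le U(\pi(q))+Ch+Ch^{-n}\tau/L.$$
Take $h$ to be a small negative power of $L$. ∎

**Proposition 3.** *For $q,q'\in X$ and $r>0$:*

1. $\langle v_{\pi(q)}(x)\rangle_{B(q,r)}\lesssim r^2+L^{-c}$;
2. $|\pi(q)-\pi(q')|\lesssim\operatorname{dist}(q,q')^c+L^{-c}$;
3. $\operatorname{dist}(q,q')\lesssim|\pi(q)-\pi(q')|^{1/2}+L^{-c}$.

*Proof.* (1) With $m=T\pi(q)$, we have $\Delta(\varphi-m\cdot x)\le n$. This function equals $v=v_{\pi(q)}(x)$ up to a constant and $O(L^{-c})$. Since $v\ge0$ vanishes at $q$, we get $P_tv(q)\le nt+CL^{-c}$. Apply the Gaussian lower bound.

(2) Replacing $x$ by $\pi$ does not increase $v$, and neither does sorting both arguments. Apply (1) at $q$ and at $q'$, and then (U2) at a point where both functions are small. This proves the bound for the sorted coordinates of $\pi$. The bound holds along a shortest path from $q$ to $q'$, so continuity gives it for $\pi$ itself.

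(3) We may assume that $\pi(q')$ is close to $\pi(q)$, and work in a chart over a fixed neighborhood of $\pi(q)$. Let $F=\operatorname{dist}(q,\cdot)$, and let bars denote torus averages. The function $\bar\varphi$ is bounded and convex, and $|\partial\bar F|^2\le\partial^2\bar\varphi$ for each constant direction $\partial$. So $\bar F$ is uniformly $\frac12$-Hölder.

The mean squares of the angular derivatives of $F$ obey the same bound. The Poincaré inequality on tori of size $1/L$ then gives $\|F-\bar F\|_{L^1}\lesssim1/L$. For small $c$, a ball of radius $L^{-c}$ therefore contains a point with $|F-\bar F|\le L^{-1/2}$ and $\kappa\lesssim\tau/L$. With (2), this gives $F=\bar F\circ\pi+O(L^{-c})$ at both $q$ and $q'$. ∎

## III. Geodesic balls near the discriminant

### A. Blocks and vector fields

Fix $q\in X$. Label the coordinates so that $z_0$ is largest and $z_a$ is smallest at $q$, and write $B_r=B(q,r)$. We consider scales between $r_*=L^{-\varepsilon}$ and a small constant $r_0$. All statements remain valid at fixed multiples of these scales, and all constants are independent of $q$.

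A quantity is *negligible* if it is $O(L^{-c}r_*^{-C})$, with $c,C$ independent of $\varepsilon$. We take $\varepsilon$ so small that negligible quantities are smaller than all the finitely many powers of $r_*$ that occur.

At scale $R$, join two indices $i,j$ if $|\pi_i-\pi_j|\le L^{-1/2}$ somewhere on $B_{2R}$. The connected components, or *blocks*, have a fixed order throughout $B_{2R}$. Let $I\ni0$ be the top block and $J\ni a$ the bottom block, and put
$$k=|I|-1,\qquad k'=|J|-1.$$
They are distinct by Proposition 3(2), since $\max\pi-\min\pi\ge1/N$. They can only shrink as $R$ decreases.

On $B_{2R}$ we have $z_j\ne0$ for $j\notin J$, and $|z_j/z_i|\le e^{-\sqrt L}$ for $i\in I$, $j\notin I$. By Proposition 3(3),
$$\operatorname{dist}(q,gq)\lesssim R\qquad\text{for }g\in S_I\times S_J.\tag{4}$$

Let $w\in\mathbb R^N$ have sum zero and vanish on $I$. The holomorphic vector field
$$\xi_w=\sum_jw_jz_j\partial_j-\frac{\sum_jw_jz_j^N}{z_0^N-z_a^N}\,(z_0\partial_0-z_a\partial_a)$$
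annihilates $\sum z_j^N$ and $\prod z_j$, so it is tangent to $X$. Put $Y_w=L(\xi_w+\bar\xi_w)$. On $B_{2R}$ we have $Y_wx=w$ and $\operatorname{div}Y_w=0$, up to errors $O(e^{-c\sqrt L})$.

For $w=\mathbf 1_b-\mathbf 1_{b'}$, the rotated field $iY_w$ has period $2\pi/L$. At time $2\pi/(NL)$ its flow is exactly the element $g_{bb'}\in\Gamma$ that multiplies $z_b$ by $e^{2\pi i/N}$ and $z_{b'}$ by the inverse. This is because the flow rotates the coordinates other than $z_0,z_a$ linearly, and the two invariants then determine $z_0,z_a$.

The quantities we shall follow are
$$\nu(R)=\max_{i,j\in I}\sup_{B_R}|\nabla(x_i-x_j)|,\qquad\beta(R)=\max_{b,b'\in J}\sup_{B_R}|Y_{\mathbf 1_b-\mathbf 1_{b'}}|,\qquad\gamma=\nu\beta.$$
All three are nondecreasing in $R$.

### B. The shape of a ball

For $e\in\mathbb R^N$ with sum zero, put
$$\|e\|_r=r^{-1}\min_{s\in\mathbb R}\langle|e\cdot x-s|\rangle_{B_r}.$$
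Let $V_b=\{e:e_b=0\}$ and $V=V_a$. For $b\in J$, Proposition 3(3) gives $r^C|e|\lesssim\|e\|_r\lesssim|e|/r$ on $V_b$. We use this to absorb negligible errors. We write $\|w\|_r^*$ for the norm dual to that on $V$. The *determinant* of a norm is the reciprocal of the volume of its unit ball.

Where $z_b$ is a smallest coordinate, (3) shows that the metric has determinant $\asymp1$ in the coordinates of chart $b$. Suppose that a norm on $V_b$ has determinant $\lesssim1$, and that $|\nabla(e\cdot x)|\le D\|e\|$ for all $e\in V_b$ at such a point. Cramer's rule then gives
$$|\nabla(e\cdot x)|\gtrsim D^{1-n}\|e\|,\qquad|Y|\lesssim D^{n-1}\|w\|^*\tag{5}$$
for any tangent vector $Y$ with components $w$ in the chart.

**Lemma 4.** *We have $\nu,\beta\lesssim1$. Let $p\in B_{R/8}$, $1/L\le r\le R/8$, and $e\in V_b$ with $b\in J$. With $\nu,\beta,\gamma$ taken at scale $R$,*
$$\sum_{j\in J}\mu_j(B(p,r))\lesssim\Big(\frac\nu r+\frac\tau{Lr^2}\Big)\mathrm{vol}\,B(p,r),\tag{6}$$
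$$\langle|\nabla(e\cdot x)|\rangle_{B(p,r)}\lesssim\|e\|_R\Big(1+\gamma\log\frac Rr+\frac{\beta\tau}{Lr}\Big).\tag{7}$$
*If $k=0$ or $k'=0$, the bracket in (7) can be replaced by 1.*

*Proof.* The function $S=\max x-x_0$ is $\nu$-Lipschitz on $B_R$. By the definition of $\kappa$,
$$\sum_{j\in J}\mu_j=\Delta(NS-\kappa).\tag{8}$$
Testing against a cutoff and using Lemma 1 gives (6), for all centers in $B_{R/2}$.

Let $\mu$ be the restriction of $\Delta(e\cdot x)=\sum_{j\in J}e_j\mu_j$ to $B_{R/2}$, and let $E=\max_{j\in J}|e_j|$. By (6),
$$P_t|\mu|\lesssim E\big(\nu t^{-1/2}+\tau/(Lt)\big)\qquad(L^{-2}\le t\le CR^2).$$
Put $u=-\int_0^{R^2}P_t\mu\,dt$. The Gaussian gradient bound gives
$$\langle|\nabla u|\rangle_{B(p,r)}\lesssim\int_0^{R^2}t^{-1/2}P_{C(t+r^2)}|\mu|(p)\,dt.$$
The difference $e\cdot x-u$ has Laplacian $P_{R^2}\mu$ on $B_{R/2}$, and $\langle|u|\rangle_{B_R}\lesssim E(\nu R+\tau/L)$. The gradient estimate for this difference yields
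$$\langle|\nabla(e\cdot x)|\rangle_{B(p,r)}\lesssim\|e\|_R+E\Big(\nu\log\frac Rr+\frac\tau{Lr}\Big).\tag{9}$$
Integrating $Y_w(e\cdot x)$ by parts against a cutoff gives
$$|e\cdot w|\lesssim\|e\|_R\sup_{B_R}|Y_w|.\tag{10}$$
Since $e_b=0$, this implies $E\lesssim\beta\|e\|_R$, and (7) follows. If $k'=0$, then $E=0$. If $k=0$, one monomial dominates the left side of (1), so no coordinate vanishes and $\mu=0$.

Finally, $\nu(r_0)\lesssim1$ because the functions $x_i-x_j$, $i,j\in I$, are bounded and harmonic. By (9), and (5) for the Euclidean norm, $|Y_w|^{1/(n-1)}$ has bounded average on $B_{2r_0}$. This function is subharmonic, because $\log|Y|$ is subharmonic for a holomorphic vector field on a Ricci-flat Kähler manifold. Hence $\beta(r_0)\lesssim1$. ∎

**Lemma 5.** *For $r_*\le r\le R\le r_0$:*

1. *The norm $\|\cdot\|_R$ on $V$ has determinant $\asymp1$. If $\gamma(R)\log(R/r)\lesssim1$, then $\|\cdot\|_r\asymp\|\cdot\|_R$.*
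2. *If $e$ vanishes on $J$, then $\|e\|_R\asymp\sup_{B_R}|\nabla(e\cdot x)|$. If $w$ vanishes on $I$, then $\|w\|^*_R\asymp\sup_{B_R}|Y_w|$.*
3. *If $e$ is supported on $I$, then $\|e\|_R\asymp\nu|e|$. If $w$ is supported on $J$, then $\|w\|^*_R\asymp\beta|w|$.*

*Proof.* The function $v(x')=v_{\pi(q)}(x',\hat x_a)$ is convex on the convex set $\{\hat x_a\le\max x'\}$, because $T_a\pi(q)=0$. It is nonnegative, vanishes at $\pi(q)$, and has constant Hessian determinant almost everywhere. Comparison with a quadratic polynomial on the John ellipsoid shows that $Z=\{v\le R^2\}$ has volume $\lesssim R^n$. By convexity,
$$|e\cdot(\pi-\pi(q))|\le\operatorname{width}_Z(e)\,(1+v/R^2).$$
Proposition 3(1) now gives $R\|e\|_R\lesssim\operatorname{width}_Z(e)$. So the determinant is $\lesssim1$.

Let $e^*=\mathbf 1-N\mathbf 1_0$. Since $e^*\cdot x=NS-1-\kappa$, we have $\|e^*\|_R\lesssim\nu$, up to a negligible error. By (10) and $\gamma\lesssim1$, the unimodular map $e\mapsto e-e_be^*$ from $V$ to $V_b$, $b\in J$, changes norms by bounded factors. It does not affect $e\cdot w$ when $w$ vanishes on $I$. Thus (5) applies throughout $B_{2R}$ with
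$$D=D_R:=\sup\Big\{|\nabla(e\cdot x)|/\|e\|_R:\ e\in\bigcup_{b\in J}V_b\Big\},$$
and (7) bounds the averages of $D_R$.

At a point where $D_R\lesssim1$, the determinant of the metric shows that $\|\cdot\|_R$ has determinant $\gtrsim1$. In the range stated in (1), inequality (7) and the Poincaré inequality give $\|\cdot\|_r\lesssim\|\cdot\|_R$. The determinants are comparable, so the norms are too. In particular, $\|\cdot\|_R\asymp\|\cdot\|_{2R}$.

The first part of (2) follows from the Poincaré inequality and the gradient estimate for harmonic functions. In the second part, one inequality is (10). The other follows from (5), the bound $\langle D_{16R}\rangle_{B_{2R}}\lesssim1$, and the subharmonicity of $|Y_w|^{1/(n-1)}$.

By (4), $\|ge\|_R\lesssim\|e\|_{CR}\lesssim\|e\|_R$ for $g\in S_I\times S_J$. Identifying the spaces $V_b$ as above, we see that the norm is comparable to an invariant one. The two spaces in (3) are irreducible representations of $S_I$ and $S_J$, so the norms on them are comparable to multiples of the Euclidean norm. Part (2) identifies the multiples. ∎

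### C. Running with the scale

A *stage* is a maximal interval of scales on which $I$ and $J$ are constant. There are at most $N$ stages. A stage is *active* if $k,k'\ge1$. As the scale decreases, the active stages come first. The following estimate is proved in Appendix A.

**Lemma 6.** *If $r_1<R$ lie in one active stage and $\gamma(r_1)\ge\gamma(R)/2$, then $\gamma(R)\log(R/r_1)\lesssim1$.*

Put $t(r)=\log(1/r)$ and $\vartheta(r)=\min\{\|e\|_r:e\in V,\ |e|=1\}$.

**Proposition 7.** *In active stages $\gamma(r)\asymp1/t(r)$. For $r<R$ in one active stage,*
$$\frac{\vartheta(r)}{\vartheta(R)}\asymp\Big(\frac{t(R)}{t(r)}\Big)^{k'/(k+k')}.\tag{11}$$
*In an inactive stage, and across a change of stage, $\vartheta$ changes by a bounded factor. Moreover $\vartheta(r_0)\asymp1$, and $\vartheta\asymp\nu$ whenever $k\ge1$.*

*Proof.* At $r_0$ the norm is $\lesssim|e|$ and has determinant $\asymp1$, so it is comparable to the Euclidean norm. The statements about inactive stages and changes of stage follow from Lemma 5(1). By Lemma 5(3), in the active range $\nu$ and $\beta$ change by bounded factors whenever the norm does.

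Fix an active $r$. If $\gamma(r)<1/t(r)$, choose $R\ge r$ with $\gamma(R)\asymp1/t(r)$. Then $\gamma(R)\log(R/r)\lesssim1$, and Lemma 5 gives $\gamma(r)\asymp\gamma(R)$. Hence $\gamma\gtrsim1/t$.

Conversely, cut $[r,r_0]$ at each halving of $\gamma$ and at each change of stage. By Lemma 6, each piece has logarithmic length $\lesssim1/\gamma$, with $\gamma$ evaluated on that piece. Summing the geometric series gives $t(r)\lesssim1/\gamma(r)$.

Within a stage, consider $H\subset W\subset V$, where $H$ consists of the $e$ supported on $I$, and $W$ of those vanishing on $J$. By Lemma 5(2), as $r$ decreases, neither the norm on $W$ nor the dual norm on $H^\perp$ can increase by more than a constant factor. The induced norm on $W/H$ is a quotient of the first, and its dual is a quotient of the second. It is therefore constant up to bounded factors.

The determinants on $H$ and $V/W$ are $\asymp\nu^k$ and $\asymp\beta^{-k'}$, and the total determinant is $\asymp1$. So $\nu^k/\beta^{k'}$ is constant up to bounded factors in the stage. With $\nu\beta\asymp1/t$, this gives (11) for $\nu$.

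It remains to show that $\vartheta\gtrsim\nu$ when $k\ge1$; the reverse bound is Lemma 5(3). The projection $e\mapsto e_H$ is the identity minus the average over $S_I$, so it is bounded. The norm on $V/H$ is dual to that on $H^\perp$, so it cannot decrease by more than a constant factor. For $R$ at the top of the stage we obtain
$$\|e\|_r\gtrsim\nu(r)|e_H|+\vartheta(R)|e-e_H|.$$
Induction over the stages finishes the proof. ∎

## IV. Massive spectrum

### A. The size of the symmetry orbits

**Proposition 8.**

1. *If $b,b'\notin I$ at scale $R$, then $\operatorname{dist}(q,g_{bb'}q)\lesssim1/(L\vartheta(R))$.*
2. *The orbit $Kq$ has diameter $\lesssim1/(L\vartheta(r_*))$.*

*Proof.* (1) By Lemma 5(2), the field $iY_{\mathbf 1_b-\mathbf 1_{b'}}$ has length $\lesssim1/\vartheta(R)$ on $B_R$. Follow it for time $2\pi/(NL)$.

(2) Take $R=r_*$ and $r_1=C/(L\vartheta(R))$. The bracket in (7) is bounded for all $r\ge r_1$. Indeed, in an active stage $\gamma\asymp1/\tau$ and $\beta\tau/(Lr_1)\asymp\gamma\tau$, while otherwise the bracket is 1.

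Let $i\ne j$ lie in $I$. By (5), every ball of radius $r\ge2r_1$ near $q$ has a point in its concentric half where $|\nabla(x_i-x_j)|\gtrsim\nu$. The harmonic function $x_i-x_j$ therefore oscillates by $\gtrsim\nu r$ on the ball. Since it is $\nu$-Lipschitz, $|x_i-x_j|\gtrsim\nu r$ on a sub-ball of radius $cr$.

Repeat this for each pair in $I$. For any large constant $\Lambda$, we find a ball $B'=B(p,\Lambda r_1)$, at distance $O(\Lambda r_1)$ from $q$, on which all these differences are $\gtrsim\Lambda/L$. If $k=0$, we simply take $p=q$.

On $B'$ one monomial dominates the left side of (1), so no coordinate vanishes. All functions $e\cdot x$ are harmonic there. The mean-value inequality and (7) give $D_R\lesssim1$ on the half ball, independently of $\Lambda$. By (5), the metric there is at most $C\vartheta^{-2}$ times the flat metric of chart $a$.

The torus through $p$ has flat diameter $\lesssim1/L$. For large $\Lambda$ it therefore stays in the half ball and has diameter $\lesssim r_1$. It contains $Kp$, because $K$ preserves every $|z_i|$. Since $K$ acts isometrically, the bound for $Kq$ follows. ∎

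### B. Proof of the theorem

In the metric $\omega$, we must show that the light eigenvalues are $\asymp1$ and the heavy ones are $\asymp L^2\tau^{-2\ell/n}$.

*Lower bounds.* The light case is the bound $\lambda_1\gtrsim\operatorname{diam}^{-2}$ [5].

For a heavy irrep containing $\chi\ne0$, take an eigenfunction $F$ with $F\circ g=\chi(g)F$ for $g\in\Gamma$. Let $|F|$ be maximal at $q$. By (2) with $t=1/\lambda$, we have $|\nabla F|\lesssim\sqrt\lambda\,|F(q)|$ everywhere. Hence
$$\sqrt\lambda\,\operatorname{dist}(q,gq)\gtrsim1\qquad\text{whenever }\chi(g)\ne1.\tag{12}$$

Follow the stages at $q$ downward from $r_0$. As long as $\chi$ is constant on the complement of $I$, that complement has at most $\ell+1$ elements. Thus $k\ge n-\ell$ and $k'\le\ell$, so $k'/(k+k')\le\ell/n$. Proposition 7 gives $\vartheta\gtrsim\tau^{-\ell/n}$ down to the first scale at which $\chi$ is nonconstant off $I$, or down to $r_*$ if there is no such scale.

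In the first case, apply Proposition 8(1) with $\chi_b\ne\chi_{b'}$. In the second, apply Proposition 8(2). Either way, some $g$ with $\chi(g)\ne1$ moves $q$ by $\lesssim\tau^{\ell/n}/L$, and (12) gives the bound.

If $\Gamma$ acts trivially and conjugation acts by $-1$, use conjugation in (12). Proposition 8(2) then applies, with $k'/(k+k')\le(n-1)/n$.

*Upper bounds.* Suppose that $\rho$ contains $\chi\neq0$. Let $J$ be a set of $\ell+1$ indices on which $\chi$ is constant, and let $I$ be its complement. Lift $\chi$ to a nonzero integer vector $e$ supported on $I$, with sum zero. For the remaining heavy irreps, take $I=\{0,1\}$ and $e=N(\mathbf 1_0-\mathbf 1_1)$.

Choose $q$ over the point of $A$ whose coordinates are maximal on $I$ and minimal on $J$. There is then a single stage, with $k=n-\ell$ and $k'=\ell$. So $\nu(r_*)\lesssim\tau^{-\ell/n}$.

Take $j$ disjoint bump functions $\eta$ on $A$, of radius $\asymp r_*^2$, all in one chamber of the arrangement $\{x_i=x_{i'}\}$. Place them within $cr_*^2$ of $\pi(q)$ and at distance $\gtrsim r_*^2$ from the walls. By Proposition 3(3), $\eta\circ\pi$ is supported in $B_{r_*}$. By Proposition 3(2), the coordinates $x'$ on which it depends are harmonic on balls of radius $\gtrsim r_*^C$. Hence $|\nabla(\eta\circ\pi)|\lesssim r_*^{-C}$. Put
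$$F=\eta(\pi)\,\frac{z^e}{|z^e|},\qquad\text{so that}\quad|\nabla F|\lesssim r_*^{-C}+L\nu(r_*)\lesssim L\tau^{-\ell/n}.$$

By (3), $F$ and $\bar F$ are almost orthogonal, and their translates under different permutations have disjoint supports. The $G$-translates of $F$ therefore span $\operatorname{Ind}_\Gamma^G\chi$, which contains $\rho$ by Frobenius reciprocity. Every function in the span has Rayleigh quotient $\lesssim L^2\tau^{-2\ell/n}$. The $j$ bumps give $j$ copies of $\rho$, and the min–max principle gives the bound.

For light irreps, use $j+1$ functions $\eta\circ\pi$ with bumps of fixed size. Each generates the regular representation of $S_N$, with bounded Rayleigh quotients. ∎

### C. Results for the quintic

In the normalization of [2], the moduli space metric of [14] gives $d=\frac{\sqrt3}2\log L+O(1)$. At fixed volume the KK masses are $m\propto\sqrt\lambda$. The theorem and Appendix B give the following table.

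| $\dim\rho$ | number of irreps | $\lambda_j^\rho\asymp$ | $m\asymp$ |
|---|---|---|---|
| 1, 4, 5, 6, even under conjugation | 7 | $1/L$ | $e^{-d/\sqrt3}$ |
| 1, 4, 5, 6, odd under conjugation | 7 | $L/(\log L)^{4/3}$ | $d^{-2/3}e^{d/\sqrt3}$ |
| 20, 40 | 12 | $L/(\log L)^{4/3}$ | $d^{-2/3}e^{d/\sqrt3}$ |
| 30, 60 | 10 | $L/(\log L)^{2/3}$ | $d^{-1/3}e^{d/\sqrt3}$ |
| 24, 48 | 4 | $L$ | $e^{d/\sqrt3}$ |

The exponent $4/3$ is attained by wave packets at the positive vertices of the discriminant, where $|J|=3$. The exponent $2/3$ is attained at the negative vertices, where $|J|=2$.

The table confirms the observation of [2] that large irreps become heavy. It also shows that small dimension is not enough for lightness, since half of the small irreps become heavy too. The light towers have $\alpha=1/\sqrt3\approx0.58$, so the fitted value $0.45$ is not the asymptotic one.

Level crossing follows. Suppose that $\rho$ has a strictly smaller order of growth in the table than $\rho'$, and fix $\psi_0>1$ and $j'$. For all but finitely many $j$, we have $\lambda_j^\rho>\lambda_{j'}^{\rho'}$ at $\psi_0$. The theorem reverses this inequality at large $\psi$. By continuity, each of these levels of $\rho$ crosses $\lambda_{j'}^{\rho'}$ at some $\psi>\psi_0$.

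## V. Conclusions and Outlook

We have found the order of every fixed scalar KK level in every symmetry sector of the family (1). The light sectors are exactly those on which the phase symmetries and complex conjugation act trivially. The other sectors grow at the opposite exponential rate, with a power correction set by the vertices of the discriminant.

The method does not give the leading constants. It also does not decide which of the seven light irreps contains the lowest level; the numerics of [2] indicate a four-dimensional one. Since $\log\log\psi<2$ over the range studied there, the power corrections are unlikely to be visible in those data. Extending the analysis to the Laplacian on forms is a natural next problem.

## Appendix A: Proof of Lemma 6

We may assume that $R/r_1$ is large. On $[r_1,R]$, both $\nu$ and $\beta$ are constant up to a factor 2. Throughout, $Cr_1\le r\le cR$, and we omit negligible errors. For distinct $b,b'\in J$, let $g$ be their transposition, and put
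$$w=\mathbf 1_b-\mathbf 1_{b'},\qquad m=T\pi,\qquad\Theta=Y_w(\varphi-x_0),\qquad f=\pi_b-\pi_{b'}.$$
We show that the divisors contribute a definite amount, at each scale, to a bounded monotone quantity.

**1. The function $\Theta$.** Since $Y_w$ is holomorphic, $\Delta\Theta=\operatorname{div}Y_w$, which is exponentially small. The gradient estimate, applied first to $\varphi-x_0$ and then to $\Theta$, gives $|\nabla\Theta|\lesssim1/R$ on $B_{R/2}$. So $\Theta$ agrees with a difference quotient of $\varphi-x_0$ along the flow of $Y_w$, with step a small negative power of $L$. Proposition 2 and the Hölder continuity of $T$ then give
$$\Theta=m_b-m_{b'}.\tag{A1}$$

Let $v=v_{\pi(q)}(x)$, and let $p_s$ be the flow of $p\in B_{R/4}$ for time $s=R/(4\beta(R))$. By convexity and $v\ge0$,
$$|w\cdot(m(p)-m(q))|\le\big(v(p_s)+v(p_{-s})\big)/s.$$
The flow almost preserves volume and stays in $B_{R/2}$. By Proposition 3(1), the average of the right side is $\lesssim\beta R$. Hence $|\nabla\Theta|\lesssim\beta$ on $B_{R/8}$.

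**2. Upper bounds.** By Lemma 5(3), there is $e\in V$ with $e\cdot w=1$ and $\|e\|_r\asymp1/\beta$. Apply (7) and the Poincaré inequality on dyadic balls down to radius $L^{-1/2}$. For $p\in B_{Cr}$ and fixed $\theta\le1$, this gives
$$\operatorname{osc}_{B(p,\theta r)}(e\cdot\pi)\lesssim\theta r\big(1+\log(1/\theta)\big)/\beta.\tag{A2}$$
We have $f=e\cdot\pi-(e\cdot\pi)\circ g$, and $\Theta$ is odd under $g$ by (A1). Using (4) at scale $r_1$, and (6), we obtain on $B_r$
$$|f|\lesssim r/\beta,\qquad|\Theta|\lesssim\beta r,\qquad\sum_{j\in J}\mu_j(B_r)\lesssim(\nu/r)\,\mathrm{vol}\,B_r.\tag{A3}$$
In the same way, $\langle|\nabla(x_b-x_{b'})|\rangle_{B_r}\lesssim1/\beta$.

**3. A lower bound for the source.** We claim that
$$\sum_{b\ne b'}\int_{B_{Cr}}|\Theta|\,d(\mu_b+\mu_{b'})\gtrsim\gamma\,\mathrm{vol}\,B_r.\tag{A4}$$

Since $k\ge1$, there is a point of $B_{Cr_1}$ where two coordinates $x_i,x_j$, $i,j\in I$, are negligibly close to the maximum. By Lemma 1, we may also arrange $\kappa\lesssim\tau/L$ there. Fix one pair $b,b'$, and flow from this point along $Y_w$ for time $s=r/\beta$. The flow stays in $B_{Cr}$, preserves $x_i,x_j,\kappa$, and changes $e\cdot x$ by $s$. By (A2), its endpoints are at distance $\gtrsim r$.

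The same holds for the flow lines obtained by rotating with $iY_w$. Now
$$|Y_w|^2=\big(Y_w^2+(iY_w)^2\big)(\varphi-x_0).$$
Average over the circles of $iY_w$, which have negligible length, and integrate along the flow. By Cauchy–Schwarz, $\Theta$ increases by $\gtrsim r^2/s=\beta r$. So $|\Theta|\gtrsim\beta r$ at one endpoint $p$, and hence on a ball $B'=B(p,cr)$.

The function $S'=\max x-x_i$ is nonnegative, subharmonic and $\nu$-Lipschitz, and it vanishes at $p$. It dominates the harmonic function $x_j-x_i$, which also vanishes at $p$. By (5) and (7), this harmonic function has gradient $\gtrsim\nu$ somewhere in $\frac1{16}B'$. The gradient estimate gives $\sup_{\frac18B'}S'\gtrsim\nu r$.

It follows that $\Delta S'$ has mass $\gtrsim(\nu/r)\,\mathrm{vol}\,B'$ in $\frac12B'$. Otherwise, $S'$ would be close in $L^1$, on the scale $\nu r$, to its least harmonic majorant. The Lipschitz bound would make it uniformly close on a smaller ball, contradicting the Harnack inequality.

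By (8), $\sum_{J}\mu_j$ obeys the same lower bound on $B'$. On the support of $\mu_b$ we have $m_b=0$. There $\sum_{b'}|m_b-m_{b'}|$ dominates every difference of two coordinates $m_j$, $j\in J$. With (A1), this proves (A4).

**4. Monotonicity.** Put $\tilde f=P_{1/L}(x_b-x_{b'})$. By Lemma 1 and Proposition 3(2), $\tilde f=f$ up to a negligible error. Let $\eta$ be an $S_J$-invariant cutoff that equals 1 on $B_{cR}$ and is supported in $B_{2cR}$. For a large constant $M$, put
$$u=\eta\,(M\Theta/\beta-\beta\tilde f).$$
The first inequality in (2) gives, at $q$,
$$t\frac{d}{dt}\frac{P_tu^2}t\ \ge\ 2P_t(u\Delta u)-\frac{(P_tu)^2}t.\tag{A5}$$

Take $Cr_1^2\le t\le cR^2$. By (A3), $P_tu^2\lesssim M^2t$ near $q$. Since $u$ is odd under $g$, (4) and the second inequality in (2) give $|P_tu(q)|\lesssim Mr_1$.

Where $\eta=1$, we have $\Delta u=\beta P_{1/L}(\mu_{b'}-\mu_b)$. Both $\Theta$ and $f$ are nonnegative on the support of $\mu_{b'}$, and nonpositive on that of $\mu_b$. Let $h_t$ be the heat kernel based at $q$. Moving $P_{1/L}$ onto $h_tu$ changes it negligibly, so
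$$P_t(u\Delta u)(q)=\int_{B_{cR}}h_t\,\big(M|\Theta|-\beta^2|f|\big)\,d(\mu_b+\mu_{b'})+O\big(M^2e^{-cR^2/t}\big).$$
The last term collects the cutoff terms, which are controlled by step 2.

Sum over the pairs $b,b'$. By (A3), (A4) and the Gaussian bounds, the sum of the integrals is at least $(cM-C)\gamma$. Fix $M$ so that this is at least $\gamma$.

Now integrate (A5) against $dt/t$. The left side contributes $O(M^2)$. So do the error terms $M^2r_1^2/t$ and $M^2e^{-cR^2/t}$. We conclude that $\gamma\log(R/r_1)\lesssim1$. ∎

## Appendix B: Irreps for the quintic

The 125 characters of $\Gamma$ form six orbits under $S_5\times\mathbb Z_2$, familiar from the arithmetic of the quintic [15]. Each irrep of $G$ is induced from one such character and an irrep of its stabilizer.

| character | orbit size | stabilizer | $\dim\rho$ (number of irreps) |
|---|---|---|---|
| $0$ | 1 | $S_5\times\mathbb Z_2$ | 1 (4), 4 (4), 5 (4), 6 (2) |
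| $(0,0,0,1,4)$, $(0,0,0,2,3)$ | 20 each | $S_3\times\mathbb Z_2$ | 20 (8), 40 (4) |
| $(0,0,1,1,3)$, $(0,0,2,2,1)$ | 30 each | dihedral, order 8 | 30 (8), 60 (2) |
| $(0,1,2,3,4)$ | 24 | dihedral, order 10 | 24 (2), 48 (2) |

This agrees with the list obtained by computer in [2]. The last three rows have $\ell=2,1,0$. In the first row, exactly the seven irreps that factor through $S_5$ are trivial on $K$.
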